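\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CAT}{\mathrm{CAT}(0)}

\begin{document}

\title[A short proof of Toyoda's theorem]{A short proof of Toyoda's theorem on\\ the Andoni--Naor--Neiman inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Toyoda showed that the Andoni--Naor--Neiman inequalities do not characterize the subsets of $\CAT$ spaces: all of them hold in Lebedeva's $6$-point metric spaces, which embed isometrically into no $\CAT$ space. We give a short, self-contained proof of this theorem, in which two elementary estimates replace the original case analysis. The proof applies whenever one distance in a finite Euclidean set is slightly increased, provided that the line through its two endpoints misses all segments spanned by the remaining points.
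\end{abstract}

\maketitle

\section{Introduction}

A {\em quadratic metric inequality} is a requirement of the form
\begin{equation*}
\sum_{i,j=1}^n c_{ij}\,d(x_i,x_j)^2\geq 0,
\end{equation*}
with fixed real coefficients, imposed on all $n$-tuples of points of a metric space $(X,d)$. By a duality argument of Andoni, Naor and Neiman \cite[Proposition~3]{ANN}, the quadratic metric inequalities common to all $\CAT$ spaces determine which finite metric spaces embed isometrically into a $\CAT$ space. Gromov's problem \cite[\S 15]{Gr} of describing the subsets of $\CAT$ spaces thus leads to the search for a sufficient list of such inequalities.

For spaces with at most five points, Toyoda \cite{T5} showed that the weighted quadruple inequalities of Gromov \cite{Gr} and Sturm \cite{St} are sufficient (see \cite{LP5} for another proof). For six points they are not, by an example of Lebedeva recorded in the arXiv version of \cite[\S 7.2]{AKP}. Recently, Lebedeva and Petrunin \cite{LP} gave an algorithmically generated list that is sufficient for any number of points, and proved that embeddability of finite spaces is undecidable.

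This paper concerns a family given in closed form in \cite{ANN}. We write $[n]=\{1,\ldots,n\}$. For $\alpha,\beta\geq 0$ we use the parallel sum notation of \cite{AD}:
\begin{equation*}
\alpha:\beta=\frac{\alpha\beta}{\alpha+\beta}\quad\text{if }\alpha+\beta>0,\qquad 0:0=0 .
\end{equation*}

\begin{theorem}[{Andoni, Naor and Neiman \cite[Lemma~27]{ANN}}]\label{ANN-th}
Let $p,q\in\mathbb{R}^n$ be probability vectors with positive entries, and let $(\alpha_{ij})$ and $(\beta_{ij})$ be nonnegative $n\times n$ matrices such that $\sum_k\alpha_{ik}+\sum_k\beta_{kj}=p_i+q_j$ for all $i,j\in[n]$. Then all points $x_1,\ldots,x_n$ of a $\CAT$ space $(X,d)$ satisfy
\begin{equation}\label{ANN-ineq}
\sum_{i,j=1}^n(\alpha_{ij}:\beta_{ij})\,d(x_i,x_j)^2\leq\sum_{i,j=1}^n p_iq_j\,d(x_i,x_j)^2 .
\end{equation}
\end{theorem}

The {\em Andoni--Naor--Neiman inequalities} are the positive linear combinations of the inequalities \eqref{ANN-ineq}; see \cite[Section~5.1]{ANN}. Toyoda proved that this list is insufficient, even after it is enlarged as follows.

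\begin{definition}
A triple $(p,q,\pi)$ is {\em admissible of size $n$} if $p,q\in\mathbb{R}^n$ are probability vectors, possibly with zero entries, and $\pi=(\pi_{ij})$ is a nonnegative $n\times n$ matrix with $\sum_j\pi_{ij}=p_i+q_i$ for each $i\in[n]$.
\end{definition}

\begin{theorem}[{Toyoda \cite[Theorem~1.5]{T}}]\label{main-th}
Some metric space $(X,d)$ with six points has both of the following properties.
\begin{enumerate}
\item[$\mathrm{(i)}$]
For all $n\geq 1$, all admissible triples $(p,q,\pi)$ of size $n$ and all $x_1,\ldots,x_n\in X$,
\begin{equation}\label{pi-ineq}
\frac12\sum_{i,j=1}^n(\pi_{ij}:\pi_{ji})\,d(x_i,x_j)^2\leq\sum_{i,j=1}^n p_iq_j\,d(x_i,x_j)^2 .
\end{equation}
\item[$\mathrm{(ii)}$]
No $\CAT$ space contains an isometric copy of $X$.
\end{enumerate}
\end{theorem}

\begin{corollary}[{\cite[Corollary~1.6]{T}}]\label{main-coro}
Some metric space with six points satisfies all Andoni--Naor--Neiman inequalities and embeds isometrically into no $\CAT$ space.
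\end{corollary}

Our purpose is to give a simpler proof of these statements. It also yields their more precise form \cite[Theorem~4.1]{T}: one may take for $X$ any of Lebedeva's configurations in $\mathbb{R}^3$, with its distinguished distance increased by any sufficiently small amount.

The difficulty is that one increase must work for all admissible triples at once. Let $F$ be the right side of \eqref{pi-ineq} minus the left side, computed in the Euclidean metric. Let $h$ and $N$ be the total coefficients of the square of the distinguished distance on the left and on the right. We must bound $h-N$ by a fixed multiple of $F$. If $S$ denotes the mass that $p+q$ puts on the other four points, then we show that
\begin{equation}\label{plan-ineq}
h-N\;\leq\;hS\;\leq\;\frac{16}{c}\,F,
\end{equation}
where $c>0$ depends only on the configuration. The first estimate comes from the Cauchy--Schwarz inequality. The second comes from writing a variance as a sum over pairs.

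\begin{remark}
The only earlier proof of Theorem~\ref{main-th} known to us is the one in \cite{T}. From it we keep Lebedeva's example, the form \eqref{pi-ineq}, the quantities $F$ and $S$, and the points $z_{ij}$ of Section~\ref{ineq-sec}. That proof first reduces to $n=6$. It then distinguishes three cases, the last with three subcases, according to the positions of the barycenters of $p$ and $q$. What is new here is \eqref{plan-ineq}. Since it holds for all admissible triples of all sizes, neither the reduction nor the cases are needed. Property (ii) is due to Lebedeva and is quoted in \cite{T}; we include a proof.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{ineq-sec} estimates $F$ and derives \eqref{ANN-ineq} from \eqref{pi-ineq}. Section~\ref{Lebedeva-sec} describes Lebedeva's spaces and proves (ii). Section~\ref{proof-sec} proves \eqref{plan-ineq}, and with it (i).

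\section{Two facts about the Andoni--Naor--Neiman inequalities}\label{ineq-sec}

For $\alpha,\beta\geq 0$ and $\lambda,\mu\in\mathbb{R}$ we have the Cauchy--Schwarz inequality
\begin{equation}\label{CS-ineq}
(\lambda+\mu)^2(\alpha:\beta)\leq\lambda^2\alpha+\mu^2\beta ,
\end{equation}
because $(\alpha+\beta)(\lambda^2\alpha+\mu^2\beta)-(\lambda+\mu)^2\alpha\beta=(\lambda\alpha-\mu\beta)^2$.

Given an admissible triple, put $w_{ij}=\pi_{ij}+\pi_{ji}$ and $h_{ij}=\pi_{ij}:\pi_{ji}$, and choose $t_{ij}\in[0,1]$ with $\pi_{ij}=t_{ij}w_{ij}$. Then
\begin{equation}\label{notation-eq}
\pi_{ji}=(1-t_{ij})w_{ij},\qquad h_{ij}=t_{ij}(1-t_{ij})w_{ij},\qquad\sum_{i,j}w_{ij}=4 .
\end{equation}
Indices without a stated range run over $[n]$.

The identity \eqref{F-eq} in the next proof is the Euclidean case of \cite[Proposition~2.3]{T}, which in turn follows \cite[Lemma~27]{ANN}. We use it to compare the points $z_{ij}$ with one another, so that no barycenter of $p$ or $q$ remains in the estimate.

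\begin{proposition}\label{variance-prop}
Let $(p,q,\pi)$ be admissible of size $n$, and let $x_1,\ldots,x_n$ lie in a Euclidean space. Put $z_{ij}=t_{ij}x_i+(1-t_{ij})x_j$ and
\begin{equation*}
F=\sum_{i,j}\Bigl(p_iq_j-\frac12h_{ij}\Bigr)\|x_i-x_j\|^2 .
\end{equation*}
Then
\begin{equation*}
\sum_{i,j,k,l}w_{kl}w_{ij}\|z_{kl}-z_{ij}\|^2\leq 16F .
\end{equation*}
\end{proposition}

\begin{proof}
Translate the points so that $\sum_ip_ix_i=0$. Then
\begin{equation*}
\sum_{i,j}p_iq_j\|x_i-x_j\|^2=\sum_i(p_i+q_i)\|x_i\|^2=\sum_{i,j}\pi_{ij}\|x_i\|^2 ,
\end{equation*}
so \eqref{notation-eq} gives
\begin{equation}\label{F-eq}
2F=\sum_{i,j}\bigl(\pi_{ij}\|x_i\|^2+\pi_{ji}\|x_j\|^2-h_{ij}\|x_i-x_j\|^2\bigr)=\sum_{i,j}w_{ij}\|z_{ij}\|^2 .
\end{equation}
Expanding the squares and using $\sum_{i,j}w_{ij}=4$, we find that the sum in the statement equals $16F-2\|\sum_{i,j}w_{ij}z_{ij}\|^2$.
\end{proof}

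The second fact is needed only for Corollary~\ref{main-coro}. The substitution in its proof is Toyoda's.

\begin{lemma}[{cf.\ \cite[Lemma~2.11]{T}}]\label{reformulation-lemma}
A metric space with property $\mathrm{(i)}$ of Theorem~\ref{main-th} satisfies all Andoni--Naor--Neiman inequalities.
\end{lemma}

\begin{proof}
Given the data of Theorem~\ref{ANN-th}, put $\pi_{ij}=\alpha_{ij}+\beta_{ji}$. Then $(p,q,\pi)$ is admissible. With $t=t_{ij}$, \eqref{notation-eq} and \eqref{CS-ineq} give
\begin{equation*}
h_{ij}=(1-t)^2(\alpha_{ij}+\beta_{ji})+t^2(\beta_{ij}+\alpha_{ji})\geq(\alpha_{ij}:\beta_{ij})+(\alpha_{ji}:\beta_{ji}).
\end{equation*}
Hence the left side of \eqref{ANN-ineq} is at most the left side of \eqref{pi-ineq}. This proves every inequality \eqref{ANN-ineq}, and therefore their positive linear combinations.
\end{proof}

\section{Lebedeva's spaces}\label{Lebedeva-sec}

We write $[x,y]$ and $(x,y)$ for closed and open Euclidean segments. Let $M$ be a finite subset of a Euclidean space with two distinguished points $a\neq b$. For $\varepsilon>0$ and $x,y\in M$, put
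\begin{equation}\label{d-def}
d_\varepsilon(x,y)=
\begin{cases}
\|x-y\|+\varepsilon&\text{if }\{x,y\}=\{a,b\},\\
\|x-y\|&\text{otherwise.}
\end{cases}
\end{equation}

\begin{definition}
A set $L=\{v_1,\ldots,v_4,a,b\}$ of six points in $\mathbb{R}^3$ is a {\em Lebedeva configuration} if $(v_1,v_3)$ meets $(v_2,v_4)$ in exactly one point, and $(a,b)$ meets
\begin{equation*}
D=\mathrm{conv}\{v_1,\ldots,v_4\}\setminus\bigcup_{i,j\in[4]}[v_i,v_j]
\end{equation*}
in exactly one point. We call the latter point $o$.
\end{definition}

Here $v_1v_2v_3v_4$ is a convex quadrilateral, and $D$ is open in its plane. The line through $a$ and $b$ cannot lie in this plane, since $(a,b)\cap D$ would then be infinite. So it meets the plane only at $o$, and therefore
\begin{equation}\label{line-condition}
\text{the line through $a$ and $b$ misses $[v_i,v_j]$ for all $i,j\in[4]$.}
\end{equation}

We parametrize geodesics on $[0,1]$ with constant speed. All that we need about a $\CAT$ space $(Y,d)$ is its defining comparison property (see \cite[Proposition~2.3]{St}): any two points are joined by a geodesic, and for every geodesic $\gamma$ of length $\ell$, every $y\in Y$ and every $t\in[0,1]$,
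\begin{equation*}
d(y,\gamma(t))^2\leq(1-t)\,d(y,\gamma(0))^2+t\,d(y,\gamma(1))^2-t(1-t)\ell^2 .
\end{equation*}
Applied to the subarcs of $\gamma$, this says that $d(y,\gamma(t))^2-\ell^2t^2$ is convex in $t$. Consequently, if $x\in\mathbb{R}^3$ and $\sigma$ is a geodesic in $\mathbb{R}^3$ of the same length as $\gamma$, then
\begin{equation}\label{convex-fact}
t\longmapsto d(y,\gamma(t))^2-\|x-\sigma(t)\|^2\quad\text{is convex.}
\end{equation}

The proof below is a standard rigidity argument. A quantitative form of it appears in \cite[Section~3]{T6}.

\begin{proposition}[{Lebedeva; see \cite[\S 7.2]{AKP}}]\label{Lebedeva-prop}
If $L$ is a Lebedeva configuration and $\varepsilon>0$, then $(L,d_\varepsilon)$ embeds isometrically into no $\CAT$ space.
\end{proposition}

\begin{proof}
Suppose that $x\mapsto x'$ is such an embedding into $(Y,d)$. Let $\sigma$ be the geodesic from $v_2$ to $v_4$ in $\mathbb{R}^3$, and $\gamma$ the geodesic from $v_2'$ to $v_4'$. For each $x\in L$, the function
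\begin{equation*}
g_x(t)=d(x',\gamma(t))^2-\|x-\sigma(t)\|^2
\end{equation*}
is convex and vanishes at $0$ and $1$, so $g_x\leq 0$. Take $t_0\in(0,1)$ with $\sigma(t_0)\in(v_1,v_3)$. Then
\begin{align*}
\|v_1-v_3\|&\leq d(v_1',\gamma(t_0))+d(v_3',\gamma(t_0))\\
&\leq\|v_1-\sigma(t_0)\|+\|v_3-\sigma(t_0)\|=\|v_1-v_3\| ,
\end{align*}
which forces $g_{v_1}(t_0)=g_{v_3}(t_0)=0$. A convex function with an interior maximum is constant, so $g_{v_1}$ and $g_{v_3}$ vanish identically.

The diagonal $[v_2,v_4]$ cuts the quadrilateral into two triangles. Hence $o\in[v,\sigma(t_1)]$ for some $v\in\{v_1,v_3\}$ and $t_1\in[0,1]$. Since $g_v(t_1)=0$, this segment has the same length as the geodesic from $v'$ to $\gamma(t_1)$. Let $o'$ be the point of that geodesic corresponding to $o$. For $x\in\{a,b\}$, apply \eqref{convex-fact} to this segment and this geodesic, with $y=x'$. The values at the endpoints are $0$ and $g_x(t_1)\leq 0$, so $d(x',o')\leq\|x-o\|$. Thus
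\begin{equation*}
\|a-b\|+\varepsilon=d(a',b')\leq\|a-o\|+\|o-b\|=\|a-b\| ,
\end{equation*}
a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main-th}}\label{proof-sec}

Property (i) depends only on \eqref{line-condition}, so we prove it in the following generality.

\begin{theorem}\label{stretch-th}
Let $M$ be a finite subset of a Euclidean space, and let $a,b\in M$ be distinct. Assume that the line through $a$ and $b$ misses $[x,y]$ for all $x,y\in M\setminus\{a,b\}$, including $x=y$. Then for all sufficiently small $\varepsilon>0$, $(M,d_\varepsilon)$ is a metric space with property $\mathrm{(i)}$ of Theorem~\ref{main-th}.
\end{theorem}

\begin{proof}
We have $\|a-b\|<\|a-x\|+\|x-b\|$ for all $x\in M\setminus\{a,b\}$, so $d_\varepsilon$ is a metric for small $\varepsilon$.

There is a constant $c>0$ such that
\begin{equation}\label{segment-ineq}
\bigl\|\bigl(ta+(1-t)b\bigr)-\bigl(sx+(1-s)y\bigr)\bigr\|^2\geq c\,s\,t(1-t)
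\end{equation}
for all $x\in M\setminus\{a,b\}$, $y\in M$ and $s,t\in[0,1]$. As $M$ is finite, it is enough to find $c$ for each pair $x,y$. If $y\notin\{a,b\}$, take the squared distance between the disjoint segments $[a,b]$ and $[x,y]$. If $y=b$, the vectors $u=a-b$ and $v=x-b$ are linearly independent, and the left side is
\begin{equation*}
\|tu-sv\|^2\geq 2\bigl(\|u\|\|v\|-\langle u,v\rangle\bigr)st ,
\end{equation*}
where the coefficient of $st$ is positive. The case $y=a$ is symmetric.

Now let $(p,q,\pi)$ be admissible of size $n$, and let $x_1,\ldots,x_n\in M$, with repetitions allowed. We use the notation of Section~\ref{ineq-sec}. Partition $[n]$ into
\begin{equation*}
A=\{i\mid x_i=a\},\qquad B=\{i\mid x_i=b\},\qquad I=[n]\setminus(A\cup B).
\end{equation*}
Write $p_A=\sum_{i\in A}p_i$, and similarly for $q$ and the other sets. Put
\begin{equation*}
h=\sum_{k\in A}\sum_{l\in B}h_{kl},\qquad N=p_Aq_B+p_Bq_A,\qquad S=p_I+q_I=\sum_{i\in I}\sum_j\pi_{ij}.
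\end{equation*}
With $\eta=(\|a-b\|+\varepsilon)^2-\|a-b\|^2$, the inequality \eqref{pi-ineq} for $d_\varepsilon$ reads
\begin{equation}\label{goal-ineq}
\eta\,(h-N)\leq F .
\end{equation}

\smallskip
\textsc{Step 1}: $h-N\leq hS$.
Put $P=p_A+p_B$ and $Q=q_A+q_B$. The claim is symmetric in $p$ and $q$, so we may assume that $P\leq Q$. By \eqref{CS-ineq}, $P^2h_{kl}\leq p_B^2\pi_{kl}+p_A^2\pi_{lk}$. Summing over $k\in A$ and $l\in B$, and using the row sums of $\pi$, we get
\begin{equation*}
P^2h\leq p_B^2(p_A+q_A)+p_A^2(p_B+q_B)=PN-p_Ap_B(Q-P)\leq PN .
\end{equation*}
Hence $Ph\leq N$, which also holds when $P=0$. Therefore $h-N\leq(1-P)h=p_Ih\leq hS$.

\smallskip
\textsc{Step 2}: $c\,hS\leq 16F$.
Let $k\in A$, $l\in B$, $i\in I$ and $j\in[n]$. Apply \eqref{segment-ineq} with $t=t_{kl}$, $s=t_{ij}$, $x=x_i$ and $y=x_j$, and multiply by $w_{kl}w_{ij}$. By \eqref{notation-eq}, the result is
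\begin{equation*}
c\,h_{kl}\,\pi_{ij}\leq w_{kl}w_{ij}\|z_{kl}-z_{ij}\|^2 .
\end{equation*}
Sum over all such $k,l,i,j$. The left sides add up to $c\,hS$, and the right sides add up to at most $16F$ by Proposition~\ref{variance-prop}.

\smallskip
The two steps give \eqref{goal-ineq} whenever $\eta\leq c/16$. This condition on $\varepsilon$ does not involve $n$, the triple or the points $x_i$, so the theorem is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-th}]
Let $L$ be any Lebedeva configuration (Remark~\ref{example-remark} gives one). By \eqref{line-condition} and Theorem~\ref{stretch-th}, $(L,d_\varepsilon)$ is a metric space with property (i) for all sufficiently small $\varepsilon>0$. It has property (ii) by Proposition~\ref{Lebedeva-prop}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main-coro}]
Apply Lemma~\ref{reformulation-lemma} to the same space.
\end{proof}

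\begin{remark}\label{example-remark}
Let $v_1,\ldots,v_4$ be the points $(\pm2,\pm2,0)$ in cyclic order, and let $a=(1,0,1)$ and $b=(1,0,-1)$. This is a Lebedeva configuration, and \eqref{segment-ineq} holds with $c=1/2$. Indeed, every $[v_i,v_j]$ is at distance at least $1/\sqrt2$ from $[a,b]$, while $\|u\|=\langle u,v\rangle=2$ and $\|v\|\geq\sqrt6$ in the notation following \eqref{segment-ineq}. So raising the squared distance between $a$ and $b$ from $4$ to $4+1/32$, which preserves the triangle inequality, gives an explicit space as in Theorem~\ref{main-th}.
\end{remark}

\end{document}
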